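# Optimal Distance Oracles: Deterministic and Almost-Linear-Time Constructions

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the construction of distance oracles with stretch $2k-1$, size $O(n^{1+1/k})$, and constant query time for weighted undirected graphs with $n$ vertices and $m$ edges. Chechik [STOC'15] obtained these parameters with a randomized construction that takes $O(n^2+m\sqrt n)$ time. For every fixed $\varepsilon>0$ and every $k$ above a constant that depends only on $\varepsilon$, we build such an oracle in $O(m+n^{1+\varepsilon})$ expected time. Smaller values of $k$ are covered by the oracle of Thorup and Zwick [JACM'05]. We also build such an oracle deterministically, in $O(m+n^{3/2+\varepsilon})$ time. Previous deterministic oracles lose either a factor of $k$ in the size or a constant factor in the stretch.

The oracle uses ball growing and one table of distances between two landmark sets. The main difficulty is that growing a ball in a graph may rescan many vertices that were already clustered. We show that if the rescanning around a vertex is expensive, then its balls grow slowly at some larger radius. Such vertices can be served by a separate structure, so their balls never have to be grown.

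## 1 Introduction

Let $G=(V,E,\ell)$ be an undirected graph with $n$ vertices, $m$ edges, and nonnegative edge lengths. A *distance oracle* of *stretch* $c$ is a data structure that, given $u,v\in V$, returns a number between $\delta_G(u,v)$ and $c\cdot\delta_G(u,v)$. Its other parameters are its size in words, its query time, and its construction time.

Thorup and Zwick [TZ05] built an oracle of stretch $2k-1$, size $O(kn^{1+1/k})$, and query time $O(k)$ in $O(kmn^{1/k})$ expected time. They also showed that this stretch requires $\Omega(n^{1+1/k})$ bits under the girth conjecture of Erdős. Roditty, Thorup, and Zwick [RTZ05] derandomized the construction. Baswana and Kavitha [BK10], Wulff-Nilsen [Wul12], and Kadria and Roditty [KR26] made it faster.

A second line of work removed the factors of $k$ from the size and the query time. Mendel and Naor [MN07] obtained size $O(n^{1+1/k})$ and constant query time with stretch $O(k)$. For stretch $2k-1$, Wulff-Nilsen [Wul13] reduced the query time to $O(\log k)$, and Chechik [Che14] reduced it to $O(1)$. Finally, Chechik [Che15] achieved stretch $2k-1$, size $O(n^{1+1/k})$, and query time $O(1)$ together. We call an oracle with these three parameters *optimal*.

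Two properties of the Thorup–Zwick oracle were lost along the way. First, the construction of [Che15] takes quadratic time even for sparse graphs and large $k$. Second, it is randomized. Abraham, Chechik, Elkin, Filtser, and Neiman [ACEFN20] derandomized the oracles of [MN07, Che14] and left the derandomization of [Che15] open. This raises the question of whether optimal oracles can be built quickly, and whether they can be built deterministically.

**Our results.** We answer both parts of this question positively. For every $\varepsilon>0$ there is a constant $k_0=O(1+\varepsilon^{-2})$ for which the following two theorems hold. The hidden constants depend on $\varepsilon$ but not on $k$.

**Theorem 1.** *There is a deterministic algorithm that, given $G$ and an integer $k\ge k_0$, constructs a distance oracle of stretch $2k-1$, size $O(n^{1+1/k})$, and query time $O(1)$. Its running time is*
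$$O(m+n^{3/2+\varepsilon}).$$

**Theorem 2.** *There is a Las Vegas algorithm that, given $G$ and an integer $k\ge k_0$, constructs a distance oracle of stretch $2k-1$, size $O(n^{1+1/k})$, and query time $O(1)$. Its expected running time is*
$$O(m+n^{1+\varepsilon}).$$

For $k<k_0$, the oracles of [TZ05, RTZ05] are already optimal. Hence, for every $k\ge1$, an optimal oracle can be built in $O(mn^{1/k}+n^{1+\varepsilon})$ expected time, or deterministically in $\tilde O(mn^{1/k}+n^{3/2+\varepsilon})$ time. Here $\tilde O$ hides polylogarithmic factors. The time in Theorem 2 is linear whenever $m\ge n^{1+\varepsilon}$. Table 1 lists the bounds.

| Oracle | Stretch | Size | Query | Construction | Type |
|---|---|---|---|---|---|
| [RTZ05] | $2k-1$ | $O(kn^{1+1/k})$ | $O(k)$ | $\tilde O(mn^{1/k})$ | deterministic |
| [ACEFN20] | $8(1+\varepsilon)k$ | $O(n^{1+1/k})$ | $O(1)$ | polynomial | deterministic |
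| [ACEFN20]+[Che14] | $2k-1$ | $O(kn^{1+1/k})$ | $O(1)$ | polynomial | deterministic |
| Theorem 1 | $2k-1$ | $O(n^{1+1/k})$ | $O(1)$ | $O(m+n^{3/2+\varepsilon})$ | deterministic |
| [Wul12] | $2k-1$ | $O(kn^{1+1/k})$ | $O(k)$ | $O(\sqrt k\,m+kn^{1+O(1/\sqrt k)})$ | randomized |
| [Che14] | $2k-1$ | $O(kn^{1+1/k})$ | $O(1)$ | $\tilde O(mn^{1/k})$ | randomized |
| [Che15] | $2k-1$ | $O(n^{1+1/k})$ | $O(1)$ | $O(n^2+m\sqrt n)$ | randomized |
| Theorem 2 | $2k-1$ | $O(n^{1+1/k})$ | $O(1)$ | $O(m+n^{1+\varepsilon})$ | randomized |

*Table 1: Distance oracles for weighted undirected graphs, for fixed $\varepsilon$ and $k\ge k_0$.*

**Techniques.** Classical ball growing [Awe85] gives clusters of total size $O(n^{1+1/k})$ with no factor of $k$. However, it serves a single distance scale, and rounding the distances to few scales increases the stretch. We use three ingredients.

1. *Critical scales* (Lemmas 6 and 7). Apart from a constant number of scales per vertex, all queries can be answered with slack.
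2. *Ordered peeling* (Lemma 8). Every vertex has its own step length, determined by its distance to the landmarks. Growing balls in decreasing order of step length covers every pair for which the landmarks are too far.
3. *Slow vertices* (Lemmas 11 and 12). After the vertices with slowly growing balls are set aside, every search visits at most $n^{\varepsilon}$ times as many vertices as it removes.

**Determinism and related work.** Randomness in Theorem 2 affects only the construction time. We do not know whether that time can be achieved deterministically. Like [Che15], we return distances and not paths.

Several tools come from earlier work. The sparsification and the oracle for far pairs follow Wulff-Nilsen [Wul12], who builds on [BK10]. Combining a Mendel–Naor oracle with a more accurate structure is an idea of [Wul13, Che14, Che15]. Tables of distances between two sampled levels appear, for example, in [KR25]. Lemma 10 is a variant of the hitting sets of Yan [Yan26], which avoid the usual logarithmic loss.

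**Organization.** Section 2 fixes notation and states the known results that we need. Section 3 outlines the construction. Section 4 proves Theorem 1 and then, in Section 4.5, Theorem 2.

## 2 Preliminaries

We work on a word RAM with $\Theta(\log n)$-bit words, and edge lengths are integers of $O(\log n)$ bits. We contract edges of length zero and treat components separately, so $G$ is connected and all lengths are positive. Stored sets are static dictionaries with linear size and constant lookup time, built deterministically in near-linear time [HMP01].

**Parameters.** Fix an integer constant $s\ge33$, and put
$$\gamma=\frac1{2s},\qquad \Lambda=26s^2,\qquad k_0=2\Lambda,\qquad q=n^{1/k},\qquad \Delta=\lceil n^{1/s}\rceil .$$
In exponents of the form $O(1/s)$ the hidden constant is absolute. The theorems therefore follow by choosing $s=O(1+1/\varepsilon)$ large enough. All other hidden constants may depend on $s$.

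We assume that $n$ is large in terms of $s$, since otherwise all distances can be stored. We also assume $k_0\le k\le\log_2 n$, since $k=\lfloor\log_2 n\rfloor$ already gives size $O(n)$.

**Known tools.** We use the following three results.

**Lemma 1 ([RTZ05]).** *In a connected weighted undirected graph with $n$ vertices and $m'$ edges, the following can be computed deterministically.*

1. *For constant $s$, a subgraph with $O(n^{1+1/s})$ edges that preserves all distances within a factor of $2s-1$, in $O(m')$ time.*
2. *For a vertex set $S$ and an integer $J$, the $\min\{J,|S|\}$ nearest vertices of $S$ to every vertex, with their distances, in $\tilde O(Jm')$ time.*

**Lemma 2 ([ACEFN20, Theorem 2]).** *For every integer $\kappa>1$, every metric on $N$ points has a distance oracle of stretch $16\kappa$, size $O(N^{1+1/\kappa})$, and query time $O(1)$. It can be built deterministically in time polynomial in $N$ and in the bit length of the distances.*

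**Lemma 3 ([Coh97]).** *Suppose that a radius is given for every vertex of a connected weighted graph with $n$ vertices and $m'$ edges. In $\tilde O(m')$ expected time one can compute numbers $y(v)$ such that, with probability at least $1-1/n$, every $y(v)$ lies between the size of the corresponding ball around $v$ and twice that size.*

We also use the greedy hitting set. Given at most $n$ subsets of size $J$ of an $N$-element set, it finds $O((N/J)\log n)$ elements that hit all of them, in $\tilde O(N+nJ)$ time.

**The sparse graph.** Let $H$ consist of a spanning tree of $G$ and the $\Delta$ shortest edges at every vertex (all its edges, if it has fewer). Linear-time selection finds $H$ in $O(m)$ time. Any $x$ vertices span at most $(\Delta+1)x$ edges of $H$.

From now on, $\delta$ denotes distance in $H$, and
$$B(w,\rho)=\{w\}\cup\{v:\delta(w,v)<\rho\}.$$
Let $r(v)$ be the distance in $H$ from $v$ to its $\Delta$-th nearest vertex, counting $v$ itself. Then $|B(v,r(v))|<\Delta$ and $|r(u)-r(v)|\le\delta(u,v)$. Lemma 1 gives all values $r(v)$ in $\tilde O(n\Delta^2)$ time.

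**Lemma 4 (Sparsification).**

1. *If $\max\{r(u),r(v)\}>\delta_G(u,v)$, then $\delta(u,v)=\delta_G(u,v)$.*
2. *After the adjacency lists of $H$ are sorted, a search from $w$ lists $B(w,\rho)$ with distances in $\tilde O(\Delta|B(w,\rho)|)$ time. The search can be resumed with a larger $\rho$.*

*Proof.* Suppose that a shortest path of $G$ from $u$ to $v$ is not contained in $H$, and let $\{x,x'\}$ be its first missing edge. Then $x$ has $\Delta$ neighbors in $H$ within distance $\ell(x,x')$, so $r(u)\le\delta_G(u,v)$. By symmetry, $r(v)\le\delta_G(u,v)$. This proves the first part.

For the second part, use Spira's variant of Dijkstra's algorithm [Spi73], in which every settled vertex keeps only its shortest unscanned edge in the heap. An edge extracted with key less than $\rho$ has both endpoints in $B(w,\rho)$. Hence there are at most $2(\Delta+1)|B(w,\rho)|$ extractions. ∎

## 3 Technical overview

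**Three kinds of pairs.** Consider a query at distance $d$, and let $R=\max\{r(u),r(v)\}$. If $R$ is much smaller than $kd$, we move both endpoints to a hitting set and query a constant-stretch oracle there. If $R>kd$, we place the pair in a cluster with fewer than $\Delta$ vertices, where Lemma 2 is good enough. Otherwise $d=\Theta(r(u)/k)$, so each vertex takes part in only $O(1)$ scales.

**The table and the covers.** Write $k-1=a+b$, and take landmark sets $A$ and $Z$ of sizes $O(n/q^a)$ and $O(n/q^b)$. All distances between them fit in $O(nq)$ words. This table gives stretch $2k-1$ if $\delta(u,A)\le ad$ and $\delta(v,Z)\le bd$.

Suppose instead that $d<t=\delta(v,Z)/b$. The ball $B(v,bt)$ contains no landmark, so it has $O(q^b)$ vertices on average. One of its $b$ steps of length $t$ therefore increases its size by a factor of about $q$ or less, which is what ball growing needs. Since $a$ and $b$ are both bounded by $(1-1/s)k$, one collection of such balls serves a whole range of distances of ratio $1+\gamma$.

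**The obstacle: rescanning.** With $a\approx b\approx k/2$, all balls have $\tilde O(\sqrt n)$ vertices and can be listed explicitly. This gives Theorem 1. To compute the table faster we need $|Z|=n^{O(1/s)}$, and then the balls are nearly as large as the graph. A search must be charged to the vertices it removes, but it also passes through vertices removed earlier. We cannot delete those from the graph, because that would change distances.

**Slow vertices.** Suppose that $B(v,it)$ is polynomially larger than $q^i$, while $B(v,bt)$ has only $\tilde O(q^b)$ vertices. Then the growth rate is less than $q$ over a long range of radii in between. A constant number of random samples suffices to detect such a range and to cover the pairs that involve $v$. For all remaining vertices, the searches can be charged as intended.

## 4 Construction of the oracle

### 4.1 Peeling

A *peeling* with ratio $\lambda\ge1$ maintains a set $X$ of remaining vertices, initially $X_0$. It consists of a sequence of calls to Algorithm 1. The center of a call need not belong to $X$.

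> **Algorithm 1:** $\mathtt{Peel}(w,\rho,t,j,y)$
>
> 1. Write $N_i=X\cap B(w,\rho+it)$ for $0\le i\le j$.
> 2. Find the least $i<j$ with $|N_{i+1}|\le\lambda\max\{|N_i|,\,y/\lambda^j\}$. If there is none, fail.
> 3. Store the *cluster* $N_{i+1}$, if it is nonempty, with the distances of its vertices from $w$.
> 4. Make this cluster the *home* of every vertex of the *core* $N_i$, and remove the core from $X$.

**Lemma 5 (Peeling).** *Every peeling has the following properties.*

- *(P1) A call with $|N_j|\le y$ does not fail.*
- *(P2) The clusters have total size at most $\lambda\bigl(|X_0|+\sum y/\lambda^j\bigr)$, where the sum is over all calls.*
- *(P3) Suppose that a call removes $u$, that $v\in X$ at the start of this call, and that $\delta(u,v)<t$. Then the home of $u$ contains $u$ and $v$, and*
$$\delta(u,w)+\delta(w,v)\le 2\bigl(\rho+(j-1)t\bigr)+\delta(u,v).$$
- *(P4) A call that chooses the index $i$ removes all of $N_0$, and at least $\lambda^i|N_0|$ vertices in total.*

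*Proof.* If a call fails, then $|N_1|>y/\lambda^{j-1}$ and $|N_{i+1}|>\lambda|N_i|$ for all $i<j$. Hence $|N_j|>y$, which proves (P1). Property (P2) holds because the cores are disjoint. In (P3), we have $\delta(w,u)\le\rho+it$, so $\delta(w,v)<\rho+(i+1)t$, and the displayed bound follows from the triangle inequality. Property (P4) follows from $N_0\subseteq N_i$ and the minimality of $i$. ∎

To *query a peeling* with $u,v$, we look up $v$ in the home of $u$, and $u$ in the home of $v$. A successful lookup gives the estimate $\delta(u,w)+\delta(w,v)$. Every vertex will have $O(1)$ homes over all peelings, so all of them can be queried in constant time.

### 4.2 Far and near pairs

For distinct $u,v$, put $d=\delta_G(u,v)$ and $R=\max\{r(u),r(v)\}$. The pair is

- *far* if $R\le kd/\Lambda$,
- *near* if $R>kd$, and
- *critical* otherwise.

Near and critical pairs have $R>d$, so $\delta(u,v)=d$ by Lemma 4. No structure below ever returns an estimate smaller than $\delta_G(u,v)$. The oracle returns the least estimate that it finds, and so it does not need to know the type of the pair.

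**Lemma 6 (Far pairs).** *A structure of size $O(n)$ and query time $O(1)$ with stretch $2k-1$ on far pairs can be built deterministically in $O(m+n^{1+O(1/s)})$ time.*

*Proof.* Let $S_0$ be a set of $O((n/\Delta)\log n)$ vertices that hits the $\Delta$ nearest vertices in $H$ of every vertex. Every $v$ stores a vertex of $S_0$ within distance $r(v)$, together with that distance.

Let $G'$ be the subgraph of $G$ given by Lemma 1(1). We build a Thorup–Zwick oracle in $G'$ for the pairs of $S_0$. Put $J=\lceil n^{1/(2s)}\rceil$. At level $i$, every vertex of $S_0$ stores the list of its $\min\{J,|S_i|\}$ nearest vertices of $S_i$ in $G'$. If $|S_i|>J$, we let $S_{i+1}\subseteq S_i$ be a greedy hitting set of these lists, and otherwise we stop. Since $|S_{i+1}|\le|S_i|/n^{1/(3s)}$, there are at most $3s$ levels. The lists have total size $O(|S_0|J)=O(n)$, and Lemma 1 gives the time bound.

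Given $x,x'\in S_0$, find the first level $i$ at which the first vertex of one list belongs to the other list, and return the length of the route through that vertex. The last level always succeeds. A failure at level $i$ implies $\delta_{G'}(x',S_{i+1})\le\delta_{G'}(x,S_i)+\delta_{G'}(x,x')$, and the same with $x$ and $x'$ exchanged. The estimate is therefore at most $(2i+1)\delta_{G'}(x,x')\le12s^2\delta_G(x,x')$.

For a query $u,v$, apply this to their stored vertices and add the two stored distances. The result is at most
$$2R+12s^2(d+2R)\le\Lambda(d+R).$$
For a far pair, this is at most $(\Lambda+k)d\le(2k-1)d$. ∎

**Lemma 7 (Near pairs).** *A structure of size $O(nq)$ and query time $O(1)$ with stretch $k$ on near pairs can be built deterministically in $O(n^{1+O(1/s)})$ time.*

*Proof.* Peel $X_0=V$ with ratio $\lambda=\Delta^{1/k}$. While $X\ne\emptyset$, choose $c\in X$ with the largest $r(c)$, and call $\mathtt{Peel}(c,0,r(c)/k,k,\Delta)$. No call fails, by (P1). Every call removes its center, so the clusters have total size at most $2\lambda n$ by (P2).

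For a cluster $K$ with center $c$, consider the metric on $K$ given by the connected graph $H[B(c,r(c))]$. Apply Lemma 2 to this metric with $\kappa=\lfloor k/16\rfloor\ge k/32$. Since $|K|<\Delta$ and $s\ge33$, these oracles have total size
$$O(\lambda n\Delta^{32/k})=O(n\Delta^{33/k})=O(nq).$$
Each of the at most $n$ clusters takes time polynomial in $\Delta$ and $\log n$. A query uses the oracle of the home of either endpoint, provided that this home contains the other endpoint.

Let $u,v$ be a near pair. Consider the first call that removes one of them, say $u$, and let $c$ be its center. Both vertices were available when $c$ was chosen, so the step length is $t=r(c)/k\ge R/k>d$. By (P3), the home of $u$ contains $v$. Moreover, $\delta(c,u)\le(k-1)t$, so a shortest path from $u$ to $v$ lies inside $B(c,kt)=B(c,r(c))$. The oracle of this cluster thus returns at most $16\kappa d\le kd$. ∎

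### 4.3 Critical pairs

A *scale* is a power $T\ge1$ of $1+\gamma$. Define
$$V_T=\{v:\ kT/(4\Lambda)\le r(v)\le kT\}.$$
Every vertex belongs to $O(1)$ of these sets. The *scale of a pair* at distance $d$ is the scale $T$ with $d<T\le(1+\gamma)d$.

Both endpoints of a critical pair of scale $T$ belong to $V_T$. Indeed, their $r$-values are at most $R\le kT$, and at least $R-d\ge kd/(2\Lambda)\ge kT/(4\Lambda)$. Also, since $k\ge6s$, every $j\le(1-1/s)k$ satisfies
$$(j+1)T\le\Bigl(k-\frac{k}{2s}+2\Bigr)d\le(k-1)d.\tag{1}$$

Let $S\subseteq V$ be nonempty, and let $j$ be an integer with $1\le j\le(1-1/s)k$. An *$(S,j)$-cover* is a structure with constant query time that has stretch $2k-1$ on every critical pair with
$$\max\{\delta(u,S),\delta(v,S)\}>jd.\tag{2}$$
We build covers with Algorithm 2. Its input $y(v)$ is intended to be an upper bound on
$$\beta_S(v):=|B(v,\delta(v,S))|.$$

> **Algorithm 2:** $\mathtt{Cover}(X_0,T,S,j,y)$
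>
> 1. Start a peeling of $X_0$ with ratio $q$, and put $t(v)=\min\{T,\delta(v,S)/j\}$.
> 2. While some $v\in X$ has $t(v)>T/(1+\gamma)$, choose $c\in X$ with the largest $t(c)$ and call $\mathtt{Peel}(c,0,t(c),j,y(c))$.

**Lemma 8 (Ordered peeling).** *If $y(v)\ge\beta_S(v)$ for all $v$, then no call in Algorithm 2 fails. Whenever no call fails, the clusters have total size at most*
$$q|X_0|+q^{1-j}\sum_{v\in X_0}y(v),$$
*and the peeling has stretch $2k-1$ on every critical pair $u,v\in X_0$ of scale $T$ that satisfies (2).*

*Proof.* The first claim follows from (P1), because $j\,t(c)\le\delta(c,S)$. Every call removes its center, so the size bound follows from (P2).

For the stretch, assume that $\delta(u,S)>jd$. Then $t(u)>d\ge T/(1+\gamma)$, so $u$ is eventually removed. Consider the first call that removes $u$ or $v$. Its center was chosen while $u\in X$, so its step length lies between $t(u)>d$ and $T$. By (P3) and (1), the query returns at most $2(j-1)T+d\le(2k-1)d$. ∎

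**Lemma 9 (Assembly).** *Let $a+b=k-1$ with $1\le a,b\le(1-1/s)k$. Suppose that we have nonempty sets $A$ and $Z$ with $|A|=O(n/q^a)$ and $|Z|=O(n/q^b)$, together with an $(A,a)$-cover and a $(Z,b)$-cover of size $O(nq)$. Then an optimal oracle can be completed deterministically in $O(m+|Z|\,n^{1+O(1/s)})$ time.*

*Proof.* Build the structures of Lemmas 6 and 7. For every vertex $v$, store its nearest vertices $p_A(v)\in A$ and $p_Z(v)\in Z$ in $H$, with their distances. Run Dijkstra's algorithm in $H$ from every vertex of $Z$, and store all distances between $A$ and $Z$. This table has $O(n^2/q^{k-1})=O(nq)$ entries.

A query with $u=v$ returns $0$. Any other query returns the minimum of the estimates of Lemmas 6 and 7, the estimates of the two covers, and
$$\delta(u,p_A(u))+\delta(p_A(u),p_Z(v))+\delta(p_Z(v),v).\tag{3}$$
It remains to check the critical pairs. If condition (2) holds for one of the covers, then that cover gives stretch $2k-1$. Otherwise $\delta(u,A)\le ad$ and $\delta(v,Z)\le bd$, so (3) is at most $2(a+b)d+d=(2k-1)d$. ∎

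### 4.4 Deterministic landmarks

**Lemma 10 (Landmarks).** *For every integer $1\le j\le k/2$, a set $S$ of size $O(n/q^j)$ and an $(S,j)$-cover of size $O(nq)$ can be built deterministically in $\tilde O(n\Delta q^j)$ time.*

*Proof.* We choose $S$ in rounds $i=0,1,\dots$, starting with all vertices active. In round $i$, every active vertex takes the list of its $L_i=\lceil4^iq^j\rceil$ nearest vertices in $H$. We make up to $\lceil3\cdot2^in/L_i\rceil$ greedy choices, each time adding to $S$ a vertex that hits the most lists of active vertices. A vertex becomes inactive when its list is hit.

By averaging, each choice hits at least an $L_i/n$ fraction of the active lists. Hence at most $ne^{-3\cdot2^i}$ vertices remain active after round $i$. The process ends once $3\cdot2^i>\ln n$, so all lists have length $O(q^j\log^2n)$. This is less than $n$ because $q^j\le\sqrt n$. Summing over the rounds gives
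$$|S|\le\sum_i\Bigl(\frac{3n}{2^iq^j}+1\Bigr)=O(n/q^j).$$
If $v$ becomes inactive in round $i$, then its list contains $B(v,\delta(v,S))$. Therefore
$$\sum_v\beta_S(v)\le nL_0+\sum_{i\ge1}ne^{-3\cdot2^{i-1}}L_i=O(nq^j).$$

Now run $\mathtt{Cover}(V_T,T,S,j,\beta_S)$ for every nonempty $V_T$. Each vertex belongs to $O(1)$ of these sets, so Lemma 8 gives an $(S,j)$-cover of size $O(nq)$.

Lemma 1 computes the lists in $\tilde O(n\Delta q^j)$ time. The greedy choices take time near-linear in the total length of the lists, and every call to $\mathtt{Peel}$ scans only the list of its center. ∎

*Proof of Theorem 1.* Take $a=\lfloor(k-1)/2\rfloor$ and $b=\lceil(k-1)/2\rceil$. Lemma 10 gives $A$, $Z$, and their covers in $\tilde O(n^{3/2}\Delta)$ time. Since $|Z|=O(\sqrt{nq})$ and $q\le n^{1/s}$, Lemma 9 completes the oracle in $O(m+n^{3/2+O(1/s)})$ time. ∎

### 4.5 Almost-linear construction time

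For the rest of the paper, put
$$a=\lceil k/s\rceil,\qquad b=k-1-a.$$
Then $n^{1/s}\le q^a\le n^{2/s}$ and $b\le(1-1/s)k$. Lemma 10 gives $A$ and an $(A,a)$-cover in $O(n^{1+O(1/s)})$ time. We form $Z$ by sampling every vertex independently with probability $q^{-b}$. It remains to build a $(Z,b)$-cover.

**Auxiliary samples.** Put
$$Q=\lceil q^a\rceil,\qquad M=q^a/\log^2n,\qquad \nu_h=4M^h\ln n .$$
Since $M\ge n^{1/(2s)}$, we have $\nu_{2s}>n$. For $0\le h<2s$, form $W_h$ by sampling every vertex independently with probability $M^{-h}$. With probability $1-O(1/n)$, the following statements hold for all $h$.

- (E1) Every ball with at least $\nu_h$ vertices contains a vertex of $W_h$.
- (E2) Every ball that contains $Q$ vertices of $W_h$ has at least $\nu_{h+1}$ vertices.
- (E3) We have $1\le|Z|\le2q^{a+1}$, and $\beta_Z(v)\le4q^b\ln n$ for all $v$.

To see this, fix a center and order the vertices by their distance from it. Every ball around this center is a prefix of the order. A prefix of length $\lceil\nu_h\rceil$ misses $W_h$ with probability at most $n^{-4}$, and the same calculation bounds $\beta_Z$. A prefix of length at most $\nu_{h+1}$ contains at most $4M\ln n\le Q/6$ vertices of $W_h$ in expectation. By the Chernoff bound, it contains $Q$ of them with probability at most $2^{-Q}$. The Chernoff bound also controls $|Z|$, whose mean is $q^{a+1}\ge n^{1/s}$. A union bound finishes the argument.

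Using Lemma 1, we compute the $Q$ nearest vertices of every $W_h$ to every vertex in $\tilde O(n\Delta Q)$ time. Let $e_h(v)$ and $f_h(v)$ be the distances from $v$ to its nearest and its $Q$-th nearest vertex of $W_h$, or $+\infty$ if there is no such vertex. Both functions are 1-Lipschitz with respect to $\delta$.

We call $u\in V_T$ *slow at scale $T$* if, for some $h$,
$$e_h(u)\le(b-a)T\qquad\text{and}\qquad f_h(u)\ge e_h(u)+(a+3)T.\tag{4}$$

**Lemma 11 (Slow vertices).** *For every outcome of the sampling, one can build in $\tilde O(nQ)$ further time a structure of size $O(nq)$ and query time $O(1)$ with the following property. It has stretch $2k-1$ on every critical pair that has an endpoint which is slow at the scale of the pair.*

*Proof.* For a scale $T$, an index $h$, and an integer $z\ge1$, define
$$Y_{T,h,z}=\{v\in V_T:\ (z-3)T\le e_h(v)<zT,\ \ f_h(v)\ge(z+a)T\}.$$
Every vertex belongs to $O(1)$ of these sets. We peel every nonempty set $Y=Y_{T,h,z}$ with ratio $q$, as follows. For $w\in W_h$, put $y(w)=|Y\cap B(w,(z+a)T)|$. For every $w$ with $y(w)>0$, in any order, call $\mathtt{Peel}(w,zT,T,a,y(w))$. No call fails, by (P1).

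Every $v\in Y$ has fewer than $Q$ vertices of $W_h$ at distance less than $(z+a)T$, and all of them appear in its list. Hence $\sum_wy(w)\le Q|Y|$, and inverting the lists provides everything that the calls need in $\tilde O(Q|Y|)$ time. By (P2), the clusters have total size at most $q(|Y|+Q|Y|/q^a)\le3q|Y|$. Summing over the sets $Y$ gives the time and size bounds.

Now let $u,v$ be a critical pair of scale $T$, and suppose that $u$ satisfies (4) for $h$. Put $z=\lfloor e_h(u)/T\rfloor+2$, so that
$$(z-2)T\le e_h(u)<(z-1)T\qquad\text{and}\qquad f_h(u)\ge(z+a+1)T.$$
Since $d<T$, both $u$ and $v$ belong to $Y_{T,h,z}$. By (P4), each of them is removed no later than the call of its nearest vertex in $W_h$. Apply (P3) to the first call that removes one of them. Since $z\le b-a+2$, the estimate is at most
$$2(z+a-1)T+d\le2(b+1)T+d\le(2k-1)d,$$
where the last inequality is (1). ∎

The next lemma bounds entire balls, including the vertices that a peeling has already removed.

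**Lemma 12 (Remaining balls).** *Assume (E1)–(E3). Suppose that $c\in V_T$ is not slow at scale $T$, that $T/(1+\gamma)<t\le T$, and that $bt\le\delta(c,Z)$. Then, for $1\le i\le b$,*
$$|B(c,it)|=\tilde O(q^in^{5/s}).$$

*Proof.* We may assume that $|B(c,it)|\ge\nu_0$. Choose $h$ with $\nu_h\le|B(c,it)|<\nu_{h+1}$. Put $\rho_x=it+x(a+3)T$, and let $\mu\ge0$ be the largest integer with $\rho_\mu\le bt$. Note that $\mu\le b/a\le s$.

We claim that $|B(c,\rho_x)|\ge\nu_{h+x}$ for $0\le x\le\mu$. This holds for $x=0$. Suppose that it holds for some $x<\mu$. Then $\nu_{h+x}\le n$, so $h+x<2s$, and (E1) gives
$$e_{h+x}(c)<\rho_x\le bt-(a+3)T\le(b-a)T.$$
Since $c$ is not slow, it follows that
$$f_{h+x}(c)<e_{h+x}(c)+(a+3)T<\rho_{x+1}.$$
Thus $B(c,\rho_{x+1})$ contains $Q$ vertices of $W_{h+x}$, and (E2) proves the claim for $x+1$.

By the claim and (E3), we have $\nu_hM^\mu\le|B(c,bt)|\le4q^b\ln n$. Since $\mu\le s$, this gives
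$$|B(c,it)|<M\nu_h\le4q^bM^{1-\mu}\ln n=\tilde O\bigl(q^{\,b+a-\mu a}\bigr).$$
The maximality of $\mu$ implies
$$(\mu+1)(a+3)>(b-i)\,t/T\ge(b-i)(1-\gamma)\ge b-i-\gamma k.$$
Consequently,
$$b+a-\mu a\le i+\gamma k+2a+3(s+1)\le i+5k/s.$$
The last step uses $\gamma=1/(2s)$, $a\le2k/s$, and $3(s+1)\le k/(2s)$. Since $q^{5k/s}=n^{5/s}$, the lemma follows. ∎

*Proof of Theorem 2.* Draw the samples and build the structure of Lemma 11. Use Lemma 3 in $H$ to compute estimates $y(v)$ of $\beta_Z(v)$. For every nonempty $V_T$, let $X_T$ be the set of its vertices that are not slow at scale $T$, and run $\mathtt{Cover}(X_T,T,Z,b,y)$.

**Correctness.** Suppose that $Z\ne\emptyset$ and that no call fails. Consider a critical pair of scale $T$ that satisfies (2) for $(Z,b)$. If one endpoint is slow, Lemma 11 applies. Otherwise both endpoints belong to $X_T$, and Lemma 8 applies. We have therefore built a $(Z,b)$-cover, whether or not (E1)–(E3) hold.

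**Size.** Each $\beta_Z(v)$ is dominated by a geometric random variable with mean $q^b$. By Markov's inequality, $\sum_v\beta_Z(v)\le4nq^b$ with probability at least $3/4$. Call the run *good* if this bound holds, (E1)–(E3) hold, and $\beta_Z(v)\le y(v)\le2\beta_Z(v)$ for all $v$. A run is good with probability at least $2/3$. By Lemmas 8 and 11, no call fails in a good run, and the cover has size $O(nq)$.

**Running time.** We implement each call $\mathtt{Peel}(c,0,t,b,y(c))$ with the search of Lemma 4, increasing its radius by $t$ until the stopping condition holds. A call that chooses the index $i$ explores only $B(c,(i+1)t)$. In a good run, Lemma 12 bounds its cost by $\tilde O(\Delta q^{i+1}n^{5/s})$. By (P4), the call removes at least $q^i$ vertices. Since $\sum_T|X_T|=O(n)$, all calls together take
$$\tilde O(n\Delta q\,n^{5/s})=O(n^{1+O(1/s)})$$
time. The lists, the structure of Lemma 11, and the estimates take $O(n^{1+O(1/s)})$ expected time as well.

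We restart with fresh randomness if $|Z|\notin[1,2q^{a+1}]$, if a call fails, or if the peelings exceed the time or size bound of a good run. The expected number of runs is at most $3/2$. Every accepted run yields a $(Z,b)$-cover of size $O(nq)$ with $|Z|\le2n/q^b=O(n^{3/s})$. Lemma 9 then completes the oracle, and the total expected time is $O(m+n^{1+O(1/s)})$. ∎

## References

- [ACEFN20] I. Abraham, S. Chechik, M. Elkin, A. Filtser, and O. Neiman. Ramsey spanning trees and their applications. *ACM Trans. Algorithms*, 2020. arXiv:1707.08769.
- [Awe85] B. Awerbuch. Complexity of network synchronization. *J. ACM*, 1985.
- [BK10] S. Baswana and T. Kavitha. Faster algorithms for all-pairs approximate shortest paths in undirected graphs. *SIAM J. Comput.*, 2010.
- [Che14] S. Chechik. Approximate distance oracles with constant query time. *STOC*, 2014.
- [Che15] S. Chechik. Approximate distance oracles with improved bounds. *STOC*, 2015.
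- [Coh97] E. Cohen. Size-estimation framework with applications to transitive closure and reachability. *J. Comput. Syst. Sci.*, 1997.
- [HMP01] T. Hagerup, P. B. Miltersen, and R. Pagh. Deterministic dictionaries. *J. Algorithms*, 2001.
- [KR25] A. Kadria and L. Roditty. New approximate distance oracles and their applications. *ISAAC*, 2025.
- [KR26] A. Kadria and L. Roditty. Faster algorithms for $(2k-1)$-stretch distance oracles. *ICALP*, 2026.
- [MN07] M. Mendel and A. Naor. Ramsey partitions and proximity data structures. *J. Eur. Math. Soc.*, 2007.
- [RTZ05] L. Roditty, M. Thorup, and U. Zwick. Deterministic constructions of approximate distance oracles and spanners. *ICALP*, 2005.
- [Spi73] P. M. Spira. A new algorithm for finding all shortest paths in a graph of positive arcs in average time $O(n^2\log^2n)$. *SIAM J. Comput.*, 1973.
- [TZ05] M. Thorup and U. Zwick. Approximate distance oracles. *J. ACM*, 2005.
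- [Wul12] C. Wulff-Nilsen. Approximate distance oracles with improved preprocessing time. *SODA*, 2012.
- [Wul13] C. Wulff-Nilsen. Approximate distance oracles with improved query time. *SODA*, 2013.
- [Yan26] S. Yan. Lossless derandomization for undirected single-source shortest paths and approximate distance oracles. 2026.
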